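\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\jp}[1]{\langle #1\rangle}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}
\title[The exact range of crown solutions]{The exact range of crown solutions\\ for critical Hamiltonian systems in $\R^N$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the system $-\Delta u=|v|^{p-1}v$, $-\Delta v=|u|^{q-1}u$ in $\R^N$, $N\ge3$, with $0<p<q$ on the critical hyperbola. We prove that it has solutions close to one positive bubble surrounded by a ring of $k\to\infty$ negative bubbles if and only if $p(N-3)\ge2$. Guo, Kim, Pistoia and Yan had constructed such solutions for $N\ge6$ and $p>\frac N{N-2}$. We also show that for $N\ge4$ there are sign-changing solutions of arbitrarily large energy at every point of the hyperbola, and that for $N=3$ the number of sign-changing solutions tends to infinity as $p\to5$.
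\end{abstract}
\maketitle

\section{Introduction}
This paper is concerned with sign-changing solutions of
\begin{equation}\label{sys}
\begin{cases}
-\Delta u=|v|^{p-1}v,\quad -\Delta v=|u|^{q-1}u\quad\text{in }\R^N,\\
(u,v)\in\dot W^{2,\frac{p+1}p}(\R^N)\times\dot W^{2,\frac{q+1}q}(\R^N),
\end{cases}
\end{equation}
where $N\ge3$ and
\begin{equation}\label{cri}
\frac1{p+1}+\frac1{q+1}=\frac{N-2}N,\qquad \frac2{N-2}<p\le\frac{N+2}{N-2}\le q.
\end{equation}
Up to exchanging $u$ and $v$, this is the whole critical hyperbola. The energy of a solution is $I(u,v)=\frac2N\int|u|^{q+1}=\frac2N\int|v|^{p+1}$. Isometries and dilations preserve it, so solutions with different energies are geometrically distinct.

Lions \cite{Li} obtained a positive radial ground state $(U,V)$, which we normalize by $U(0)=1$. It is unique up to translations and dilations \cite{Wa,HV} and non-degenerate \cite{FKP}. We call
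\[
(U_{x,\mu},V_{x,\mu})(y):=\big(\mu^{\frac N{q+1}}U(\mu(y-x)),\ \mu^{\frac N{p+1}}V(\mu(y-x))\big)
\]
a bubble. Clapp \& Salda\~na \cite{CS} found $\lfloor N/4\rfloor$ sign-changing solutions. They asked whether there are infinitely many, and whether there is any for $N=3$.

If $p=q$ and $u=v$, then \eqref{sys} is the Yamabe equation, which has infinitely many sign-changing solutions by Ding \cite{Di}. For every $N\ge3$, del Pino, Musso, Pacard \& Pistoia \cite{DMPP} constructed its crown solutions, made of one positive bubble and a ring of $k$ negative ones. Guo, Li \& Wei \cite{GLW} did the same in the biharmonic case $p=1$. Both constructions use the Kelvin transform, which is not available for other exponents.

Guo, Kim, Pistoia \& Yan \cite{GKPY} dispensed with the Kelvin transform and obtained crown solutions for $N\ge6$ and $p\in(\frac N{N-2},\frac{N+2}{N-2}]$. They extended the proof to $N=5$, $p\in[\frac{35}{18},\frac73)$, sketched the case $N\ge7$, $p\in(1,\frac N{N-2})$, and raised the question of the exact range of $p$. Guo \& Xuanyuan \cite{GX} later treated a perturbed system in a ball, for $7\le N\le11$ and some $p\in(1,\frac N{N-2})$.

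\medskip
We determine the exact range. Let $R_j$ be the rotation by $\frac{2(j-1)\pi}k$ in the $(y_1,y_2)$-plane, and let $x_j:=R_j(r,0,\dots,0)$. We say that solutions $(u_k,v_k)$ of \eqref{sys}, given for infinitely many $k$, form a \emph{crown sequence} if there are $r=r_k\to r_\infty\in(0,\infty)$ and $\mu_k\to\infty$ such that
\begin{equation}\label{crown}
\Big\|\Delta\Big(v_k-V+\sum_{j=1}^kV_{x_j,\mu_k}\Big)\Big\|_{L^{\frac{q+1}q}(\R^N)}\to0.
\end{equation}
This is the norm of the space in \eqref{sys}, and $u_k$ is determined by $v_k$. The scale of the central bubble has been fixed by a dilation. No symmetry and no rate for $\mu_k$ are assumed. Set
\[
\bar\mu_k:=\begin{cases}
k^{\frac{(p+1)(N-2)}N}&\text{if }p>\frac N{N-2},\\
k^{\frac{p+1}p}&\text{if }\frac2{N-3}<p<\frac N{N-2},\\
k^{\frac{p+1}p}(\log k)^{\frac{q+1}{pN}}&\text{if }p=\frac2{N-3}\text{ or }p=\frac N{N-2},
\end{cases}
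\]
and fix a maximum point $r_*$ of $r\mapsto r^{\frac N{q+1}}U(r)$.

\begin{theorem}\label{main}
Let $N\ge3$ and let \eqref{cri} hold with $p<q$. Then \eqref{sys} has a crown sequence if and only if
\begin{equation}\label{range}
p(N-3)\ge2.
\end{equation}
Under \eqref{range}, there is for every large $k$ a non-radial solution $(u_k,v_k)$, both components of which change sign, such that \eqref{crown} holds with $r_k\to r_*$ and $\mu_k\simeq\bar\mu_k$. Moreover, $I(u_k,v_k)=(k+1)I(U,V)+o(1)$ and, uniformly in $\R^N$,
\begin{equation}\label{shape}
\begin{aligned}
v_k&=(1+o(1))V-(1+o(k^{-1}))\sum_{j=1}^kV_{x_j,\mu_k},\\
u_k&=(1+o(1))U-(1+o(k^{-1}))(-\Delta)^{-1}\Big(\sum_{j=1}^kV_{x_j,\mu_k}\Big)^p.
\end{aligned}
\end{equation}
\end{theorem}

The remaining case $p=q$ is that of \cite{DMPP}. Condition \eqref{range} means $p\ge2$ for $N=4$ and $p\ge1$ for $N=5$. For $N\ge6$ it includes exponents $p<1$. For $N=3$ it never holds. It is remarked without proof in \cite{GKPY} that existence persists for $N=3,4$ and $p$ near $\frac{N+2}{N-2}$. In the sense of \eqref{crown}, this is true for $N=4$ and false for $N=3$.

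Outside the range \eqref{range} we have the following result.

\begin{theorem}\label{second}
Assume \eqref{cri}.
\begin{itemize}
\item[(a)] If $N\ge4$, then \eqref{sys} has sign-changing solutions of arbitrarily large energy.
\item[(b)] If $N=3$, then for each $n$ there is $p_n<5$ such that \eqref{sys} has $n$ sign-changing solutions with distinct energies whenever $p\in(p_n,5)$.
\end{itemize}
\end{theorem}

Part (a) answers the first question of \cite{CS} for $N\ge4$. It follows from the existence theorem of \cite{CS} and an energy estimate, with groups of the kind used by Clapp \& Vicente-Ben\'itez \cite{CV} for the $p$-Laplacian. Part (b) rests on the non-degeneracy theorem of Musso \& Wei \cite{MW}. For $N=3$ and a fixed $p<5$ we do not decide whether there are infinitely many solutions.

\medskip
Let us describe the proof of Theorem \ref{main}. The use of $k$ as a parameter is due to Wei \& Yan \cite{WY}, and the splitting into an inner and an outer problem is taken from \cite{DMPP}. As in \cite{KP,GKPY}, we recover $u$ from $v$ by solving the first equation exactly. As in \cite{GKPY}, dilation invariance removes one parameter. We replace the reduced energy by Pohozaev identities, in the spirit of \cite{PWY}, and solve the gluing system by Schauder's theorem, as is common for parabolic problems (see e.g.\ \cite{SWZ}).

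Our main departure from \cite{GKPY} is to correct each bubble separately, by a function that is pointwise small \emph{relative to that bubble}. We then linearize only at positive functions, so $p\le1$ causes no difficulty, and the linear theory does not depend on $k$. The threshold \eqref{range} appears because the Newtonian potential of a circle belongs to $L^{p+1}$ exactly when $p(N-3)<2$. In that case a ring which leaves the central bubble intact is too weak to cancel the value $U(r)>0$ at the points $x_j$, and a Pohozaev identity fails.

\medskip\noindent\textbf{Organization of the paper.}
Section \ref{sec:pre} collects facts about bubbles. Sections \ref{sec:err}--\ref{sec:ex} prove the existence part of Theorem \ref{main}, and Section \ref{sec:non} the non-existence part. Theorem \ref{second} is proved in Section \ref{sec:other}. Appendix \ref{app} contains four auxiliary lemmas.

\medskip\noindent\textbf{Notation.}
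We write $f_s(t)=|t|^{s-1}t$ and $\jp y=1+|y|$. The norm of $L^s(\R^N)$ is $\|\cdot\|_s$, and $Kg=c_N|\cdot|^{2-N}*g$ is the Newtonian potential. Constants $C,c>0$ do not depend on $k$, and $f\simeq g$ means $cg\le f\le Cg$. The symbol $o(1)$ refers to $k\to\infty$.

\section{Preliminaries}\label{sec:pre}
Through Section \ref{sec:non} we assume $p<q$. Put $a:=\frac N{q+1}$, $b:=\frac N{p+1}$ and $q_*:=\frac{q+1}q$. Then $a<b$, $pq>1$, and
\[
a+b=N-2,\qquad pb=a+2,\qquad qa=b+2,\qquad p(N-2)-2=(p+1)a.
\]
The Hardy--Littlewood--Sobolev (HLS) inequality says that $K:L^{q_*}\to L^{p+1}$ and $K:L^{\frac{p+1}p}\to L^{q+1}$ are bounded. Solutions of \eqref{sys} satisfy $u=Kf_p(v)$ and $v=Kf_q(u)$.

\begin{lemma}[Hulshof and Van der Vorst \cite{HV}]\label{HV}
Let $\gamma:=\min\{N-2,(p+1)a\}$. Then $V\simeq\jp y^{2-N}$. Also $U\simeq\jp y^{-\gamma}$ if $p\ne\frac N{N-2}$, and $U\simeq\jp y^{-\gamma}\log(1+\jp y)$ if $p=\frac N{N-2}$.
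\end{lemma}

By the radial equations, $U$ and $V$ are smooth, strictly decreasing, and analytic in $r>0$. For both possible values of $\gamma$ one checks that $\gamma>a$, $q\gamma>N+2$ and $(b+1)\gamma>Na$. With $\theta:=\min\{1,1/a\}$, it follows that
\begin{equation}\label{decay}
V+\jp y^2V^p\le CU,\qquad U^q\le C\jp y^{-N-2},\qquad U^{q-\theta}\le C\jp y^{-N-c}.
\end{equation}
In particular $|y|^{N-2}V(y)\to c_N\beta$ as $|y|\to\infty$, where $\beta:=\int U^q$. We work in the Banach space
\[
X:=\{\phi\in C(\R^N):\ \|\phi\|_*:=\sup|\phi|/V<\infty\}.
\]
Let $\Lambda_0u:=au+y\cdot\nabla u$ and $\Lambda_lu:=\partial_lu$ for $1\le l\le N$. Set $Y^l:=\Lambda_lU$, $Z^0:=bV+y\cdot\nabla V$ and $Z^l:=\partial_lV$. Then $|Y^l|\le CU$ and $|Z^l|\le CV$ by Lemma \ref{A1}, and
\begin{equation}\label{YZ}
Y^l=K(pV^{p-1}Z^l),\qquad Z^l=K(qU^{q-1}Y^l),\qquad \int qU^{q-1}Y^0=-a\beta.
\end{equation}

\begin{lemma}[Frank, Kim and Pistoia \cite{FKP}]\label{FKP}
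For all $N\ge3$ and $(p,q)$ as in \eqref{cri}, every solution $(Y,Z)\in\dot W^{2,\frac{p+1}p}\times\dot W^{2,\frac{q+1}q}$ of $-\Delta Y=pV^{p-1}Z$, $-\Delta Z=qU^{q-1}Y$ is a linear combination of $(Y^l,Z^l)$, $0\le l\le N$.
\end{lemma}

We next fix notation for the ring. The radius $r$ always stays in a compact subset of $(0,\infty)$. Let $(U_j,V_j):=(U_{x_j,\mu},V_{x_j,\mu})$, and let $\Gamma$ be the circle through the $x_j$. Let $\Omega_j$ be the sector of points whose nearest vertex is $x_j$, and $S_j:=B_{r/k}(x_j)$. Note that $B_{2r/k}(x_j)\subset\Omega_j$. Define
\begin{gather*}
m:=k\mu^{-a},\qquad \sigma:=k^{N-2}\mu^{-a},\\
d_k(y):=k^{-1}+\operatorname{dist}(y,\Gamma),\qquad \Phi_k(y):=\frac1k\sum_{j=1}^k(k^{-1}+|y-x_j|)^{2-N}.
\end{gather*}
Lemma \ref{HV} gives
\begin{equation}\label{Vj}
V_j\simeq\sigma\,(k/\mu+k|y-x_j|)^{2-N},\qquad \sum_{j=1}^kV_j\one_{S_j^c}\le Cm\Phi_k.
\end{equation}
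Suppose that $k,\mu\to\infty$ and $r\to r_\infty$, and let $\nu$ be the uniform probability measure on the limit circle. Then, locally uniformly off that circle,
\begin{equation}\label{Phi}
m^{-1}\sum_{j=1}^kV_j\to\Phi:=\beta K\nu>0.
\end{equation}

\section{The error estimates for $p(N-3)\ge2$}\label{sec:err}
In Sections \ref{sec:err}--\ref{sec:ex} we assume \eqref{range}, so $N\ge4$. Since $(r^aU)'=r^{a-1}Y^0$ is analytic, we can fix $0<r_-<r_*<r_+$ such that $Y^0>0$ on $[r_-,r_*)$ and $Y^0<0$ on $(r_*,r_+]$. Numbers $0<\lambda_-<\lambda_+$ will be chosen in Section \ref{sec:ex}. We take
\[
(r,\lambda)\in\mathcal P:=[r_-,r_+]\times[\lambda_-,\lambda_+],\qquad\mu:=\lambda\bar\mu_k,
\]
with $k$ large depending on $\lambda_\pm$.

Let $X_1\subset X$ consist of the functions that are even in each of $y_2,\dots,y_N$, and $X_0\subset X_1$ of those that are also invariant under all $R_j$. For $\phi_i\in X_i$ with $\|\phi_i\|_*\le\frac12$, define
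\begin{gather*}
v_0:=V+\phi_0,\qquad v_j(y):=\mu^b(V+\phi_1)\big(\mu(R_j^{-1}y-x_1)\big)\quad(1\le j\le k),\\
W:=\sum_{j=1}^kv_j,\qquad v:=v_0-W,\qquad u:=Kf_p(v),\qquad u_j:=Kv_j^p\quad(0\le j\le k).
\end{gather*}
Since $K$ is positive, $(u_0,v_0)\simeq(U,V)$ and $(u_j,v_j)\simeq(U_j,V_j)$ for $j\ge1$. The pair $(u,v)$ has the symmetries of $X_0$ and solves the first equation of \eqref{sys}.

To split the second equation, let $A_j:=\{y\in\Omega_j:U_j(y)>1\}$ and $O:=\R^N\setminus\bigcup_jA_j$. Write $\hat F(z):=F(x_1+z/\mu)$ for any function $F$, and $\hat A:=\mu(A_1-x_1)$. Put
\[
e:=u+u_1,\qquad w:=K(V+\phi_1)^p=\mu^{-a}\hat u_1.
\]
The outer and inner errors are
\begin{equation}\label{E}
E_0:=\one_Of_q(u)-u_0^q,\qquad E_1:=\one_{\hat A}f_q(w-\mu^{-a}\hat e)-w^q.
\end{equation}
The function $E_i$ has the symmetries of $X_i$.

\begin{proposition}\label{err}
Uniformly in $(\phi_0,\phi_1,r,\lambda)$, we have $|e|\le CU$ in $\Omega_1$, $|u|\le CU$ in $O$, $k|A_1|=o(m)$, and
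\begin{gather}
|E_0|\le CU^q,\qquad\int|E_0|U\le Cm,\qquad\|KE_0\|_*+\|E_0\|_{q_*}=o(1),\label{E0}\\
|E_1|\le CU^{q-1}\min\{U,\mu^{-a}\},\qquad\|KE_1\|_*+\|E_1\|_{q_*}=o(k^{-1}).\label{E1}
\end{gather}
\end{proposition}

The proof requires three lemmas. The interaction within the ring is measured by
\[
\Theta:=\sigma^pk^{-2}(J_1+J_2),\qquad J_1:=\int_{k/\mu}^1s^{N-1-p(N-2)}ds,\qquad J_2:=\int_1^ks^{1-p(N-3)}ds.
\]
Here $\sigma^pk^{-2}=k^{(p+1)a}\mu^{-pa}$. We have $J_1\simeq(\mu/k)^{pa-b}$, $\log k$ or $1$ according as $p$ is greater than, equal to or less than $\frac N{N-2}$. Also $J_2\simeq\log k$ if $p=\frac2{N-3}$, and $J_2\simeq1$ otherwise. So in every case the definition of $\bar\mu_k$ gives
\begin{equation}\label{Theta}
\Theta\simeq\lambda^{-\kappa},\qquad\kappa:=\min\{b,pa\},
\end{equation}
with constants independent of $\lambda_\pm$. Moreover,
\begin{equation}\label{small}
\mu\ge k^{1+c},\qquad\sigma\ge k^c,\qquad m\to0.
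\end{equation}
The first two bounds follow from the formula for $\bar\mu_k$ and $a<b$. The third follows from $\Theta\ge m^pk^{p(N-3)-2}J_2$, because $k^{p(N-3)-2}J_2\to\infty$ by \eqref{range}.

We decompose
\begin{equation}\label{e}
e=u_0-KD+K\mathcal R,\qquad D:=W^p-v_1^p\ge0,\qquad\mathcal R:=f_p(v)-v_0^p+W^p.
\end{equation}

\begin{lemma}\label{D}
With constants independent of $\lambda_\pm$,
\[
KD\le C\Theta U\ \text{ in }\Omega_1,\qquad K(D\one_{S_1})\le C\Theta\ \text{ in }\R^N,\qquad K(D\one_{S_1^c})(x_1)\ge c\Theta.
\]
\end{lemma}
\begin{proof}
Since $1-t^p\simeq1-t$ on $[0,1]$, we have $D\simeq W^{p-1}(W-v_1)$. In $S_1$, \eqref{Vj} and Lemma \ref{A4} give $W-v_1\simeq\sigma\le CV_1$. Outside $S_1$ we have $v_2\ge cv_1$. Hence
\begin{equation}\label{Dpt}
D\simeq\sigma V_1^{p-1}\ \text{ in }S_1,\qquad D\simeq W^p\ \text{ in }S_1^c.
\end{equation}
By \eqref{Vj} we also have
\begin{equation}\label{Wp}
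W^p\le C\sum_{j=1}^kV_j^p\one_{S_j}+Cm^p\Phi_k^p,\qquad\int_{S_j}V_j^p\simeq\sigma^pk^{-N}J_1.
\end{equation}

If $p\ge1$, the function $\sigma V_1^{p-1}\one_{S_1}$ is radially non-increasing about $x_1$. Its potential is therefore largest at $x_1$, where it is at most
\[
C\sigma^pk^{-2}\int_0^rs\,(k/\mu+s)^{-(p-1)(N-2)}ds\le C\sigma^pk^{-2}J_1.
\]
If $p<1$, the same bound follows from $\sigma V_1^{p-1}\le C\sigma^p$ in $S_1$. By the maximum principle outside a fixed ball, $K(D\one_{S_1})\le C\Theta V$ in $\R^N$.

In $\Omega_1$, \eqref{Wp} and $\Phi_k\le Ck^{N-3}V$ give
\[
\sum_{j\ge2}K(V_j^p\one_{S_j})\le Ck\Phi_k\,\sigma^pk^{-N}J_1\le C\Theta V.
\]
By Lemma \ref{A4},
\begin{equation}\label{Phip}
\Phi_k^p\le CV^p+Cd_k^{-p(N-3)}\one_{\{d_k\le1\}}.
\end{equation}
Decomposing dyadically in $d_k$ and using \eqref{tube}, we get
\[
m^pK\Phi_k^p\le Cm^pU+Cm^pV\sum_{1\le2^l\le2k}(2^l/k)^{2-p(N-3)}\le C\sigma^pk^{-2}J_2\,U.
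\]
This proves both upper bounds.

Integration over $S_2$ shows that $K(D\one_{S_1^c})(x_1)\ge c\sigma^pk^{-2}J_1$. If $s=|y-x_1|\in[r/k,r]$, then at least $cks$ vertices lie within distance $2s$ of $y$, so $W(y)\ge cms^{3-N}$. Hence also
\[
K(D\one_{S_1^c})(x_1)\ge cm^p\int_{r/k}^rs^{1-p(N-3)}ds\ge c\sigma^pk^{-2}J_2.\qedhere
\]
\end{proof}

\begin{lemma}\label{R}
We have $K|\mathcal R|\le o(1)U$ in $\R^N$.
\end{lemma}
\begin{proof}
Fix $s\in(0,1)$ and $M>1$. On $\{d_k>s\}$ we have $W\le C_smV$, so $|\mathcal R|\le o(1)V^p$ there. Since $v_0$ is bounded, $|\mathcal R|\le C$ if $p\le1$, and $|\mathcal R|\le C(1+W^{p-1})$ if $p>1$. Where $W>M$, \eqref{Dpt} gives $W^{p-1}\le CD/M$ as soon as $\sigma\ge M$. Altogether,
\[
|\mathcal R|\le o(1)V^p+C_M\one_{\{d_k\le s\}}+CD/M.
\]
By \eqref{tube} and Lemma \ref{D}, $K|\mathcal R|\le(o(1)+C_Ms^2+C/M)U$ in $\Omega_1$, hence everywhere by symmetry. Take $M$ large and then $s$ small.
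\end{proof}

\begin{lemma}\label{F}
We have $\int|u-u_0|U^q\le Cm$. If $k\to\infty$, $r\to r_\infty$ and $\|\phi_0\|_*+\|\phi_1\|_*\to0$, then
\[
m^{-1}(u-u_0)\to-K(pV^{p-1}\Phi)\quad\text{in }L^1(U^qdy).
\]
\end{lemma}
\begin{proof}
Write $u-u_0=KF$ with $F:=f_p(v_0-W)-v_0^p$. Since $\int|KG|U^q\le\int|G|V$ for every $G$, it suffices to study $F$ in $L^1(Vdy)$. We have
\[
|F|V\le CV^p\sum_jV_j+CW^pV,
\]
and the last term can be omitted if $p\le1$. By Fubini's theorem,
\[
m^{-1}\int V^p\sum_jV_j=\int U(x_1+z/\mu)U^q(z)\,dz=\beta U(r)+o(1).
\]
If $p>1$, then \eqref{Wp}, \eqref{Phip} and $\Theta\le C$ give
\[
\int W^pV\le Ck^{3-N}+Cm^p\big(1+k^{p(N-3)-N+1}\log k\big)\le Cm^p+C\frac{m\log k}\sigma=o(m).
\]
This proves the first claim. Under the additional assumptions, \eqref{Phi} shows that $F/m\to-pV^{p-1}\Phi$ a.e. The majorant of $|F|V/m$ converges a.e.\ to $CV^p\Phi$, and its integral converges to $C\beta U(r_\infty)=C\int V^p\Phi$. The generalized dominated convergence theorem finishes the proof.
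\end{proof}

\begin{proof}[Proof of Proposition \ref{err}]
The bound for $e$ follows from \eqref{e} and Lemmas \ref{D} and \ref{R}. Since $\gamma>a$, we have $\min\{U_1,1\}\le CU$. Thus $|u|\le CU$ in $O$, and
\begin{equation}\label{E0pt}
|E_0|\le CU^{q-1}|u-u_0|\one_O+CU^q\one_{O^c}\le CU^q.
\end{equation}
Also $k|A_1|\le k\int U_1^{q-\theta}=Cm\mu^{-a\theta}$. Lemma \ref{F} now gives $\int|E_0|U\le Cm$. The rest of \eqref{E0} follows from $|E_0|^{q_*}\le C|E_0|U$ and Lemma \ref{A1}.

By Lemma \ref{HV}, $U_1\simeq\sigma^pk^{-2}J_1\le C$ on $\partial S_1$. Hence $U\le C\mu^{-a}$ outside $\hat A$. In $\hat A$ we have $U>\mu^{-a}$ and $|\hat e|\le C$. This gives the pointwise bound in \eqref{E1}, and so $|E_1|\le C\mu^{-a\theta}U^{q-\theta}$. Since $k\mu^{-a\theta}=\max\{m,k/\mu\}\to0$, \eqref{decay} and Lemma \ref{A1} give the last claim.
\end{proof}

\section{The invertibility of the linear operator}\label{sec:lin}
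For $\|\phi\|_*\le\frac12$, Taylor's formula and the positivity of $K$ give
\begin{equation}\label{Taylor}
\big(K(V+\phi)^p\big)^q=U^q+qU^{q-1}K(pV^{p-1}\phi)+\mathcal N(\phi),\qquad|\mathcal N(\phi)|\le C\|\phi\|_*^2U^q.
\end{equation}
Define
\[
L\phi:=\phi-K\big(qU^{q-1}K(pV^{p-1}\phi)\big),\qquad\ell_l(\phi):=\int pV^{p-1}Z^l\phi.
\]
Fix a radial function $0\le\chi\in C_c^\infty(\R^N)$, $\chi\not\equiv0$, and set $\zeta_l:=\chi Y^l/\int\chi(Y^l)^2$. By parity, $\int\zeta_lY^i=\delta_{il}$.

\begin{proposition}\label{lin}
For each $h\in X$ there is a unique $(\phi,c_0,\dots,c_N)\in X\times\R^{N+1}$ with
\[
L\phi=h+\sum_{l=0}^Nc_lK\zeta_l,\qquad\ell_0(\phi)=\dots=\ell_N(\phi)=0.
\]
It is a bounded linear function of $h$. If $h\in X_1$, then $\phi\in X_1$ and $c_l=0$ for $l\ge2$. If $h\in X_0$, then $\phi\in X_0$ and $c_l=0$ for $l\ge1$.
\end{proposition}
\begin{proof}
By Lemma \ref{A1}, $L$ is a compact perturbation of the identity of $X$. If $L\phi=0$, then $(K(pV^{p-1}\phi),\phi)$ satisfies the hypotheses of Lemma \ref{FKP}, since the two Laplacians are bounded by $CV^p$ and $CU^q$. So $\ker L$ is spanned by $Z^0,\dots,Z^N$, and the range of $L$ has codimension $N+1$.

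By \eqref{YZ} and Fubini's theorem, $\ell_i\circ L=0$ and $\ell_i(K\zeta_l)=\delta_{il}$. Thus the $K\zeta_l$ span a complement of the range. The matrix $(\ell_i(Z^l))$ is positive definite, so $\bigcap_i\ker\ell_i$ is a complement of the kernel. This gives existence, uniqueness and boundedness. By uniqueness, an element of $O(N)$ that preserves $h$ also preserves $\phi$ and the vector $(c_1,\dots,c_N)$.
\end{proof}

\section{Ljapunov--Schmidt reduction for $p(N-3)\ge2$}\label{sec:red}
Let $\Pi$ be the nearest-point projection of $\R^2$ onto $\mathcal P$.

\begin{proposition}\label{fix}
For every large $k$ there are $(\phi_0,\phi_1)\in X_0\times X_1$, $(r,\lambda)\in\mathcal P$ and $\alpha_0,\alpha_1,\alpha_2\in\R$ such that $\|\phi_0\|_*=o(1)$, $\|\phi_1\|_*=o(k^{-1})$, and
\begin{align}
V+\phi_0&=K(u_0^q+E_0+\alpha_0\zeta_0),\label{out}\\
V+\phi_1&=K(w^q+E_1+\alpha_1\zeta_0+\alpha_2\zeta_1),\label{in}\\
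(r,\lambda)&=\Pi(r+\alpha_0,\lambda+\alpha_1).\label{par}
\end{align}
\end{proposition}
\begin{proof}
For a small fixed $\eta>0$, let $\mathcal C$ be the closed convex set of $(\phi_0,\phi_1,r,\lambda)\in X_0\times X_1\times\mathcal P$ with $\|\phi_i\|_*\le\eta$. Given a point of $\mathcal C$, apply Proposition \ref{lin} to $h=K(\mathcal N(\phi_i)+E_i)$, $i=0,1$. Call the results $(\tilde\phi_0,\alpha_0)$ and $(\tilde\phi_1,\alpha_1,\alpha_2)$. We send the point to $(\tilde\phi_0,\tilde\phi_1,\Pi(r+\alpha_0,\lambda+\alpha_1))$. We have
\begin{equation}\label{contr}
\|\tilde\phi_i\|_*\le C\|\phi_i\|_*^2+C\|KE_i\|_*.
\end{equation}
If $C\eta\le\frac12$ and $k$ is large, Proposition \ref{err} shows that $\mathcal C$ is mapped into itself.

Since $|\mathcal N(\phi_i)+E_i|\le CU^q$, the image is relatively compact by Lemma \ref{A1}. Along a convergent sequence in $\mathcal C$, the functions $u,u_0,w,\hat e$ converge pointwise by dominated convergence. The functions $\one_O$ and $\one_{\hat A}$ converge a.e., because $U$ is strictly decreasing. So $\mathcal N(\phi_i)+E_i$ converges a.e., and the map is continuous by Lemma \ref{A1}.

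Schauder's theorem yields a fixed point. It satisfies \eqref{out}--\eqref{par} by \eqref{Taylor}. The bounds follow from \eqref{contr}, \eqref{E0} and \eqref{E1}.
\end{proof}

We now compute $\alpha_0$ and $\alpha_1$ at these fixed points. Lemma \ref{A2}, applied to \eqref{out} and \eqref{in}, gives
\[
\int(E_0+\alpha_0\zeta_0)\Lambda_0u_0=0,\qquad\int(E_1+\alpha_1\zeta_0+\alpha_2\zeta_1)\Lambda_lw=0\quad(l=0,1).
\]
By Lemma \ref{A1}, $|\Lambda_0u_0-Y^0|+|\Lambda_lw-Y^l|\le o(1)U$. Since $\int|E_0|U\le Cm$ and $\int|E_1|U\le C\mu^{-a}$, we obtain
\begin{equation}\label{alpha}
\alpha_0=-\int E_0Y^0+o(m),\qquad\alpha_1=-\int E_1Y^0+o(\mu^{-a}).
\end{equation}

\begin{lemma}\label{a0}
We have $\alpha_0/m=\beta Y^0(r)+o(1)$.
\end{lemma}
\begin{proof}
Passing to subsequences, we may assume that $r\to r_\infty$ and that the convergence in Lemma \ref{F} also holds a.e. By \eqref{E0pt}, $k|A_1|=o(m)$ and generalized dominated convergence,
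\[
E_0/m\to-qU^{q-1}K(pV^{p-1}\Phi)\quad\text{in }L^1(Udy).
\]
Then \eqref{alpha} and \eqref{YZ} give $\alpha_0/m\to\int pV^{p-1}Z^0\Phi=\beta\int Y^0d\nu=\beta Y^0(r_\infty)$.
\end{proof}

\begin{lemma}\label{a1}
There are $c_1,C_1>0$, independent of $\lambda_\pm$, such that
\[
c_1\lambda^{-\kappa}+o(1)\le\mu^a\alpha_1+a\beta U(r)\le C_1\lambda^{-\kappa}+o(1).
\]
\end{lemma}
\begin{proof}
Every compact set is contained in $\hat A$ for large $k$. Hence $\mu^aE_1+\one_{\hat A}qU^{q-1}\hat e$ tends to $0$ pointwise, and it is bounded by $CU^{q-1}$. By \eqref{alpha}, \eqref{e}, Lemma \ref{R} and \eqref{YZ},
\[
\mu^a\alpha_1+a\beta U(r)=H(D)+o(1),\qquad H(G):=-\int_{\hat A}qU^{q-1}Y^0\,\widehat{KG}.
\]
The upper bound follows from Lemma \ref{D} and \eqref{Theta}.

For the lower bound, let $\rho:=(\mu/k)^{1/2}\to\infty$. Split $D=D'+D''$, where $D':=D\one_{B_{\rho/\mu}(x_1)}$. This ball has radius $o(k^{-1})$. For fixed $z$ we have $\widehat{KD''}(z)=(1+o(1))KD''(x_1)$. By dominated convergence and Lemma \ref{D},
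\[
H(D'')=a\beta KD''(x_1)+o(1)\ge c\Theta+o(1).
\]
It remains to show that $H(D')\ge o(1)$. Since $KD'$ is bounded in all of $\R^N$, we may replace $\hat A$ by $\R^N$ with an error $o(1)$. Then \eqref{YZ} gives
\[
H(D')=-\mu^{-2}\int_{B_\rho(0)}Z^0\hat D+o(1).
\]
Uniformly in $B_{\rho/\mu}(x_1)$ we have $W-v_1=(1+o(1))\sigma'=o(V_1)$, where $\sigma':=\sum_{j\ge2}V_j(x_1)$. So $D=(1+o(1))p\sigma'V_1^{p-1}$ there. Also $\mu^{-2}\int_{B_\rho(0)}|Z^0|\hat D\le CKD'(x_1)\le C$. Therefore $H(D')$ is, up to $o(1)$, a positive multiple of
\[
-\int_{B_\rho(0)}pV^{p-1}Z^0=b\int_{B_\rho(0)}V^p-|\mathbb S^{N-1}|\rho^NV(\rho)^p.
\]
This is positive for large $\rho$, because
\[
\lim_{\rho\to\infty}\frac{|\mathbb S^{N-1}|\rho^NV(\rho)^p}{\int_{B_\rho(0)}V^p}=(N-p(N-2))_+=(b-pa)_+<b.\qedhere
\]
\end{proof}

\section{Existence of solutions}\label{sec:ex}
\begin{proof}[Proof of Theorem \ref{main}, existence]
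Choose $\lambda_\pm$ with $c_1\lambda_-^{-\kappa}>a\beta$ and $C_1\lambda_+^{-\kappa}<a\beta U(r_+)$, and apply Proposition \ref{fix}.

If $\alpha_0>0$, then \eqref{par} forces $r=r_+$, where $\alpha_0<0$ by Lemma \ref{a0}. If $\alpha_0<0$, then $r=r_-$, where $\alpha_0>0$. Hence $\alpha_0=0$ for large $k$, and Lemma \ref{a0} gives $r\to r_*$. In the same way, Lemma \ref{a1} gives $\alpha_1=0$.

Equations \eqref{out} and \eqref{in} now add up to
\[
v=K\Big(f_q(u)-\alpha_2\sum_{j=1}^k\mu^{b+2}\zeta_1\big(\mu(R_j^{-1}\cdot{}-x_1)\big)\Big).
\]
Apply Lemma \ref{A2} with $l=0$. By symmetry and a change of variables,
\[
\alpha_2\int\zeta_1\,(\Lambda_0\check u+\mu r\,\partial_1\check u)\,dz=0,\qquad\check u:=\mu^{-a}\hat u=-w+\mu^{-a}\hat e.
\]
Since $\check u\to-U$ locally uniformly and $\zeta_1\in C_c^\infty$, the integral equals $-\mu r(1+o(1))$. Thus $\alpha_2=0$, and $(u,v)$ solves \eqref{sys}.

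The expansions \eqref{shape} follow from Proposition \ref{fix}, Lemma \ref{R} and $u=u_0-KW^p+K\mathcal R$. By scale invariance, the norm in \eqref{crown} is at most
\[
\|u_0^q-U^q+E_0\|_{q_*}+k\|w^q-U^q+E_1\|_{q_*}=o(1).
\]
For the same reason,
\[
\int|u|^{q+1}=\|u_0^q+E_0\|_{q_*}^{q_*}+k\|w^q+E_1\|_{q_*}^{q_*}=(k+1)\int U^{q+1}+o(1).
\]
We have $v(0)\to V(0)$ and $v(x_1)\to-\infty$, so $v$ changes sign. As $v=Kf_q(u)$, so does $u$. By symmetry, $u$ could be radial only about the origin. It is not, because $u(x_1)\to-\infty$ while $u$ stays bounded on $\Gamma\cap\partial\Omega_1$.
\end{proof}

\section{The case $p(N-3)<2$}\label{sec:non}
\begin{proof}[Proof of Theorem \ref{main}, non-existence]
Let $p(N-3)<2$. Equivalently $(p+1)a<p$, so $a<1$. Note that now $p\ge\frac N{N-2}$ forces $N=3$. Suppose that $(u,v)=(u_k,v_k)$ is a crown sequence. Then
\begin{equation}\label{h}
f_q(u)=U^q-\sum_jU_j^q+h,\qquad v=V-\sum_jV_j+Kh,\qquad\|h\|_{q_*}+\|Kh\|_{p+1}\to0.
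\end{equation}
Put $\Sigma:=k^{N-3}\log k$. Since $(p+1)(N-3)<N-1$, Lemma \ref{A4} gives
\begin{equation}\label{Sigma}
\Sigma^pk^{-2}\to0,\qquad\Phi_k\le C\Sigma V,\qquad\|\Phi_k\|_{p+1}\le C.
\end{equation}
We write $S(\tau):=B_{\tau r/k}(x_1)$, so that $S(1)=S_1$.

\medskip\noindent\textbf{Step 1.} We show that $m\to0$. Otherwise $m\to m_\infty\in(0,\infty]$ along a subsequence. In $B:=B_{r_\infty/2}(0)$ we have \eqref{Phi}, and $\sum_jU_j^q\le Cm\mu^{-2}$ by \eqref{decay}.

If $m_\infty<\infty$, then $(u,v)\to(U,V-m_\infty\Phi)$ in $L^{q+1}(B)\times L^{p+1}(B)$. The first equation of \eqref{sys} gives $V^p=f_p(V-m_\infty\Phi)$, which is false. If $m_\infty=\infty$, then $v/m\to-\Phi$ in $L^{p+1}(B)$, while $\|u\|_{L^{q+1}(B)}\le Cm^{1/q}=o(m^p)$. The same equation gives $\Phi=0$, which is also false.

In particular $\mu\ge k^{1/a}$ and $\sigma\le\Sigma$ for large $k$. We also have $\gamma(1-a)>a$. Indeed, if $\gamma=(p+1)a$, this is $(p+1)a<p$. Otherwise $N=3$ and $\gamma=1$, and it is $b>a$. Taking $\gamma'$ slightly less than $\gamma$, we get
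\begin{equation}\label{U1}
U_1\le C\mu^{a-\gamma'}k^{\gamma'}\le Ck^{-c}\quad\text{outside }S(\tfrac12).
\end{equation}

\medskip\noindent\textbf{Step 2.} We select a vertex. By \eqref{h}, \eqref{Vj} and \eqref{Sigma}, the function $v-V+\sum_jV_j\one_{S_j}$ tends to $0$ in $L^{p+1}$. Since also $|\bigcup_jS_j|\to0$, there are functions $G\ge0$ with
\[
|f_p(v)-V^p|\le G+C\sum_jV_j^p\one_{S_j},\qquad\|G\|_{\frac{p+1}p}\to0.
\]
Set
\[
\varepsilon_j:=\int\frac{G+\Sigma^{-1}|h|}{(k^{-1}+|y-x_j|)^{N-2}}\,dy+k\int_{\Omega_j}|h|^{q_*}.
\]
The mean of the $\varepsilon_j$ is $\int(G+\Sigma^{-1}|h|)\Phi_k+\|h\|_{q_*}^{q_*}$. It tends to $0$ by \eqref{Sigma} and H\"older's inequality. After a rotation, we may assume that $\varepsilon_1\to0$.

We claim that, for fixed $\tau\in[1,2]$ and $\tau'<\tau$,
\begin{equation}\label{far}
K\big(f_p(v)\one_{S(\tau)^c}\big)\to U(r_\infty)\quad\text{uniformly in }S(\tau').
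\end{equation}
Indeed, the left side differs from $K(V^p\one_{S(\tau)^c})=U+O(k^{-2})$ by at most $C\varepsilon_1+Ck\Sigma\int_{S_1}V_1^p$. Evaluating $U_1=KV_1^p$ on $\partial S_1$ and using \eqref{U1}, we find $\int_{S_1}V_1^p\le Ck^{2-N-c}$. This proves \eqref{far}.

\medskip\noindent\textbf{Step 3.} We prove that
\begin{equation}\label{bdry}
|u|\le C,\qquad|v|\le C\Sigma\qquad\text{on }\partial S_1.
\end{equation}
In $S(\frac32)$ the functions $V$, $\sum_{j\ge2}V_j$ and $K(h\one_{S(2)^c})$ are bounded by $C\Sigma$. By HLS, $\|K(h\one_{S(2)})\|_{p+1}\le Ck^{-1/q_*}\le Ck^{a-1}$. Therefore
\begin{equation}\label{vloc}
\|v+V_1\|_{L^{p+1}(S(3/2))}\le C\Sigma k^{-b}=Ck^{a-1}\log k\to0.
\end{equation}
By \eqref{far}, $|u|\le C+CU_1+CK(|v+V_1|^p\one_{S(3/2)})$ in $S(\frac54)$. The last term has $L^{q+1}$-norm at most $C\Sigma^pk^{-a-2}=o(k^{-a})$. So on $S(\frac54)\setminus S(\frac34)$ the $L^{q+1}$-norm of $u$ is at most $M_1:=Ck^{-a}$, and the $L^{p+1}$-norm of $v$ is at most $M_2:=C\Sigma k^{-b}$. Since $M_2^p=o(M_1)$ and $M_1^q=o(M_2)$, Lemma \ref{A3} gives \eqref{bdry}.

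\medskip\noindent\textbf{Step 4.} We prove that
\begin{equation}\label{upt}
|u|\le C(U_1+1)\quad\text{in }S_1.
\end{equation}
In $S(2)$ we have $\sum_{j\ge2}U_j^q\le C\mu^{-a}k^N$, and the $L^{q_*}(S(2))$-norm of this bound is $C(k/\mu)^a\to0$. Thus \eqref{h} gives $\|u+U_1\|_{L^{q+1}(S(2))}\to0$. Together with \eqref{vloc}, this shows that $(\check u,\check v):=(\mu^{-a}\hat u,\mu^{-b}\hat v)$ differs from $-(U,V)$ by $o(1)$ in $L^{q+1}\times L^{p+1}$ on $\{|z|<\frac{3r\mu}{2k}\}$.

Apply Lemma \ref{A3} with $(M_1,M_2)=(t^a,t^b)$, $t$ small. On balls of small fixed radius it gives local bounds, so $\check u\to-U$ locally uniformly by elliptic estimates. On the balls $B_{|z|/2}(z)$ it gives $|\check u(z)|\le Ct^a|z|^{-a}$ for $R(t)\le|z|\le r\mu/k$ and large $k$. Consequently, with $s:=\mu^{-1}+|y-x_1|$ and some $\eta_k\to0$,
\[
|u|\le U_1+\eta_ks^{-a}\quad\text{in }S_1.
\]

Fix $M\ge1$ and put
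\[
\eta:=\sup_{S_1}s^a\big(|u|-M(U_1+1)\big)_+\le\eta_k,\qquad\bar u:=\min\{MU_1,\ U_1+\eta_ks^{-a}\}.
\]
Then $|u|\le\bar u+M+\eta s^{-a}$ in $S_1$. Lemma \ref{A1}, after rescaling, gives $K\bar u^q=(1+o(1))V_1$. Since $0<a,b<N-2$, we have $Ks^{-b-2}\le Cs^{-b}$ and $Ks^{-a-2}\le Cs^{-a}$. By \eqref{bdry} and the maximum principle, for $k$ large depending on $M$ we obtain in $S_1$
\begin{align*}
|v|&\le C\Sigma+K(|u|^q\one_{S_1})\le C(\Sigma+V_1+\eta^qs^{-b}),\\
|u|&\le C+K(|v|^p\one_{S_1})\le C_*(1+U_1+\eta^{pq}s^{-a}),
\end{align*}
where we used $\Sigma^pk^{-2}\to0$. The constant $C_*\ge1$ is independent of $M$. Taking $M=C_*$ gives $\eta\le C_*\eta^{pq}$. Since $pq>1$ and $\eta\to0$, we conclude that $\eta=0$ for large $k$. This is \eqref{upt}.

\medskip\noindent\textbf{Step 5.} By \eqref{U1}, $A_1:=\{U_1>1\}\subset S(\frac12)$. Define $v_1:=-K(\one_{A_1}f_q(u))$. By Step 4 and Lemma \ref{A1}, $\mu^{-b}\hat v_1=V+\phi_1$ with $\|\phi_1\|_*\to0$. Let $u_1:=Kv_1^p$ and $e:=u+u_1$. We claim that
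\begin{equation}\label{elim}
e\to U(r_\infty)\quad\text{uniformly in }S(\tfrac12).
\end{equation}
The function $K(v_1^p\one_{S_1^c})$ is harmonic in $S_1$ and at most $CU_1\le Ck^{-c}$ on $\partial S_1$. In view of \eqref{far}, it remains to show that $K((f_p(v)+v_1^p)\one_{S_1})\to0$ uniformly.

By \eqref{upt}, $|\Delta(v+v_1)|\le C$ in $S_1$. So \eqref{bdry} gives $|v+v_1|\le C\Sigma$ there, and
\[
|f_p(v)+v_1^p|\le C\Sigma^p+C\Sigma V_1^{p-1}\quad\text{in }S_1,
\]
where the last term can be omitted if $p\le1$. The first term has potential at most $C\Sigma^pk^{-2}\to0$. For $p>1$ the potential of the second is largest at $x_1$. If $p<\frac N{N-2}$, it is at most $C\Sigma\sigma^{p-1}k^{-2}\le C\Sigma^pk^{-2}$. Otherwise $N=3$, and it is at most $C\mu^{a-b}\log k\log\mu\to0$. This proves \eqref{elim}.

Finally, let $w:=K(V+\phi_1)^p$ and define $E_1$ by \eqref{E}. Then $V+\phi_1=K(w^q+E_1)$, so $\int E_1\Lambda_0w=0$ by Lemma \ref{A2}. On the other hand, \eqref{elim} shows that $\mu^a|E_1|\le CU^{q-1}$ and that $\mu^aE_1\to-qU^{q-1}U(r_\infty)$ pointwise. By Lemma \ref{A1} and \eqref{YZ},
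\[
0=\mu^a\int E_1\Lambda_0w\to a\beta U(r_\infty)>0,
\]
a contradiction.
\end{proof}

\section{Other sign-changing solutions}\label{sec:other}
\begin{proof}[Proof of Theorem \ref{second}(a)]
We use \cite[Theorem 4.1 and Lemma 2.1]{CS}, which state the following. Let $G\subset O(N)$ be a closed subgroup and $\varphi:G\to\{\pm1\}$ a continuous homomorphism. Suppose that every $G$-orbit is a point or has positive dimension, and that the stabilizer of some point lies in $\ker\varphi$. Then \eqref{sys} has a nontrivial solution with $(u,v)\circ g=\varphi(g)(u,v)$ for all $g\in G$.

Write $\R^N=\mathbb C^2\times\R^{N-4}$. For $n\ge1$, let $G$ consist of the maps
\[
g_{t,l}(z_1,z_2,y'')=(e^{it+i\pi l/n}z_1,\ e^{it}z_2,\ y''),\qquad t\in\R,\ l\in\mathbb Z,
\]
and let $\varphi(g_{t,l})=(-1)^l$. The orbit condition holds, and $(1,1,0)$ has trivial stabilizer. We obtain a solution $(u,v)$, both components of which change sign.

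By Lemma \ref{A3}, $u$ and $v$ are bounded. After a dilation, $\sup(|u|^{1/a}+|v|^{1/b})=1$. Then $|\nabla u|+|\nabla v|\le C$, and $|u(\xi)|+|v(\xi)|\ge c$ at some point $\xi=(z_1,z_2,y'')$, with constants independent of $n$. The map $g_{0,1}$ reverses the sign of $(u,v)$ and moves $\xi$ by at most $\pi|z_1|/n$. Hence $|z_1|\ge cn$. So the circle $\{g_{t,0}\xi:t\in\R\}$ has radius at least $cn$, and $|u|+|v|\ge c$ in a tube of fixed width around it. Therefore $I(u,v)\ge cn$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{second}(b)]
By \cite{DMPP,MW}, for a sequence $k\to\infty$ there are sign-changing solutions $Q=Q_k$ of $-\Delta Q=Q^5$ in $\R^3$ with the following properties. Their energies tend to infinity. They have the symmetries of $X_0$, and $|Q|\le C_k\jp y^{-1}$. The kernel of $\Delta+5Q^4$ in $\dot W^{1,2}$ is the image of the Lie algebra of the conformal group acting on $Q$.

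The only elements of this Lie algebra that are invariant under the symmetries of $X_0$ are the multiples of the dilation. By averaging, the symmetric part of the kernel is spanned by $Z:=\frac12Q+y\cdot\nabla Q$.

Fix $k$, and give $X_0$ the equivalent norm $\sup\jp y|\phi|$, which does not depend on $p$. By Lemma \ref{A1}(i), the map $T_p(v):=Kf_q(Kf_p(v))$ and its derivative in $v$ are continuous in $(p,v)\in[4,5]\times X_0$. We have
\[
\mathrm{Id}-T_5'(Q)=(\mathrm{Id}+\mathcal K)(\mathrm{Id}-\mathcal K),\qquad\mathcal K\phi:=K(5Q^4\phi).
\]
The operator $\mathcal K$ is compact, and $\mathrm{Id}+\mathcal K$ is injective by the maximum principle. Hence $\mathrm{Id}-T_5'(Q)$ has kernel $\R Z$ and range $\{\phi:\int Q^4Z\phi=0\}$.

For $p$ near $5$, the implicit function theorem gives $v\in X_0$ and $\alpha\in\R$ with
\[
v=T_p(v)+\alpha K(5Q^4Z),\qquad(v,\alpha)\to(Q,0)\ \text{ as }p\to5.
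\]
Let $u:=Kf_p(v)$. Lemma \ref{A2} gives $\alpha\int Q^4Z\Lambda_0u=0$, and the integral tends to $\int Q^4Z^2>0$. So $\alpha=0$ for $p$ near $5$. Then $(u,v)$ is a sign-changing solution whose energy tends to that of $(Q,Q)$. It remains to take $n$ values of $k$ with distinct energies.
\end{proof}

\appendix
\section{Technical computations}\label{app}
\begin{lemma}\label{A1}
\begin{itemize}
\item[(i)] If $|g|\le\jp y^{-N-\varepsilon}$ with $\varepsilon>0$, then $\|Kg\|_*\le C_\varepsilon$.
\item[(ii)] The set $\{Kg:|g|\le\jp y^{-N-2}\}$ is relatively compact in $X$. If $|g_n|\le\jp y^{-N-2}$ and $g_n\to0$ a.e.\ or in $L^1_{\rm loc}$, then $\|Kg_n\|_*\to0$.
\item[(iii)] If $|f|\le V^p$, then $|Kf|+\jp y|\nabla Kf|\le CU$. If $|g|\le\jp y^{-N-2}$, then $\jp y|\nabla Kg|\le CV$.
\end{itemize}
\end{lemma}
\begin{proof}
Part (i) follows from Newton's formula for the potential of a radial function. In (ii), part (i) gives $\|K(g\one_{\{|y|>R\}})\|_*\le C/R$. The functions $K(g\one_{B_R(0)})$ are bounded in $C^1$. By the maximum principle, their norms in $X$ are controlled by their suprema on $B_{2R}(0)$. The Arzel\`a--Ascoli theorem and dominated convergence now give (ii). Part (iii) follows from $|Kf|\le U$, \eqref{decay}, and the interior gradient estimate on $B_{\jp y/2}(y)$.
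\end{proof}

The next lemma is an integral form of the Pohozaev identities.
\begin{lemma}\label{A2}
Let $|g|\le C\jp y^{-N-2}$, $v=Kg$ and $u=Kf_p(v)$. Then
\[
\int(g-f_q(u))\Lambda_lu=0,\qquad0\le l\le N.
\]
\end{lemma}
\begin{proof}
We have $(y\cdot\nabla_y+z\cdot\nabla_z+a+b)|y-z|^{2-N}=0$. Multiply by $g(y)f_p(v(z))$ and integrate. The integrals converge absolutely, because $|f_p(v)|\le CV^p$, $|z|\le|y|+|y-z|$ and $\jp yg\in L^1$. We get
\[
\int g\Lambda_0u=-\int f_p(v)(bv+y\cdot\nabla v)=-\frac1{p+1}\int\operatorname{div}(y|v|^{p+1})=0.
\]
Similarly $\int f_q(u)\Lambda_0u=\frac1{q+1}\int\operatorname{div}(y|u|^{q+1})=0$. For $l\ge1$, use $(\partial_{y_l}+\partial_{z_l})|y-z|^{2-N}=0$ in the same way.
\end{proof}

\begin{lemma}\label{A3}
Assume \eqref{cri}. There are $\varepsilon_0,C>0$ with the following property. Let $(u,v)$ solve \eqref{sys}, and suppose that
\[
\|u\|_{L^{q+1}(B_\rho(x))}\le M_1,\quad\|v\|_{L^{p+1}(B_\rho(x))}\le M_2,\quad M_2^p\le\varepsilon_0M_1,\quad M_1^q\le\varepsilon_0M_2.
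\]
Then $|u|\le CM_1\rho^{-a}$ and $|v|\le CM_2\rho^{-b}$ in $B_{\rho/2}(x)$. In particular, solutions of \eqref{sys} are bounded and classical.
\end{lemma}
\begin{proof}
By scaling, take $\rho=2$. For $y\in B_1(x)$ let $B^l:=B_{2^{-l}}(y)$ and
\[
s_l:=2^{la}\|u\|_{L^{q+1}(B^l)},\qquad t_l:=2^{lb}\|v\|_{L^{p+1}(B^l)}.
\]
The function $u-K(f_p(v)\one_{B^l})$ is harmonic in $B^l$, so its $L^{q+1}$-mean over $B^{l+1}$ is at most its mean over $B^l$. The same applies to $v$. By HLS,
\[
s_{l+1}\le s_l+C4^{-l}t_l^p,\qquad t_{l+1}\le t_l+C4^{-l}s_l^q.
\]
For small $\varepsilon_0$, induction gives $s_l\le2M_1$ and $t_l\le2M_2$ for all $l$. Lebesgue's differentiation theorem yields the bounds. For the last assertion, take $(M_1,M_2)=(t^a,t^b)$ with $t^2=\varepsilon_0$, and $\rho$ small.
\end{proof}

\begin{lemma}\label{A4}
We have $\Phi_k\le Cd_k^{3-N}\jp y^{-1}$ if $N\ge4$, and $\Phi_k\le C\jp y^{-1}\log(2+d_k^{-1})$ if $N=3$. If $N\ge4$ and $0<s\le2$, then
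\begin{equation}\label{tube}
K\one_{\{\operatorname{dist}(\cdot,\Gamma)\le s\}}\le Cs^2V.
\end{equation}
\end{lemma}
\begin{proof}
The bounds for $\Phi_k$ are clear for large $|y|$. For $y\in\Omega_1$ we have $k^{-1}+|y-x_j|\ge c(d_k+|x_j-x_1|)$. Hence $\Phi_k\le\frac Ck\sum_{i=0}^k(d_k+i/k)^{2-N}$, and comparison with an integral gives the bounds for bounded $y$.

For \eqref{tube}, let $n:=\lceil6/s\rceil$. Cover the tube by balls of radius $Cs$ centered at the vertices of a regular $n$-gon inscribed in $\Gamma$. The sum of their potentials is at most $Cs^Nn\Phi_n\le Cs^Nn^{N-2}V\le Cs^2V$.
\end{proof}

\end{document}
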